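\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\bdim{dim_B}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\C{\mathscr{C}}
\def\wQ{\widetilde{Q}}

\begin{document}

\title[Gap sequences of Bedford--McMullen sets: a short proof]{Gap sequences and separated components of Bedford--McMullen sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Miao and Ruan determined the order of the gap sequence of every Bedford--McMullen set with infinitely many connected components. The difficult part of their theorem says that such a set satisfies the component separation condition, unless it is the product of a Cantor set and an interval. We give a short proof of the whole theorem. Starting from one finite approximation with many components, we construct a separated component by one horizontal translation and two affine copies. The gap sequence is then obtained from the projection of the set to the vertical axis.
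\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting components at a given scale}
Let $A\subset\R^d$ be nonempty and compact, and let $\delta>0$. Call two points of $A$ \emph{$\delta$-equivalent} if they are joined by a finite chain of points of $A$ with steps of length at most $\delta$. The number $h_A(\delta)$ of equivalence classes is finite, and equals the number of connected components of the closed $\delta/2$-neighbourhood of $A$. When $A$ has infinitely many components, $h_A(\delta)\to\infty$ as $\delta\to0$, and one asks for an exponent $\gamma$ with $h_A(\delta)\asymp\delta^{-\gamma}$. Throughout, $\asymp$ means that the ratio of the two sides stays between two positive constants, for all small $\delta$ or for all $k\geq1$ according to the variable.

\subsection{The gap sequence and earlier work}
The \emph{gaps} of a compact set $A\subset\R$ are the bounded components of $\R\setminus A$. The study of their lengths goes back to Besicovitch and Taylor \cite{BT}. For compact $A\subset\R^d$, Rao, Ruan and Yang \cite{RRY} defined the \emph{gap sequence} $g_1(A)\geq g_2(A)\geq\cdots$ by listing the jump points of $h_A$, each repeated according to the size of the jump. Equivalently,
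\begin{equation}\label{eq:gapdef}
  h_A(\delta)=1+\#\{k:\ g_k(A)>\delta\},\qquad \delta>0 .
\end{equation}
They proved that the order of this sequence is a bi-Lipschitz invariant.

The order was found by Deng, Wang and Xi \cite{DWX} for strongly separated self-conformal sets, by Miao, Xi and Xiong \cite{MXX} for totally disconnected Bedford--McMullen sets, and by Liang and Ruan \cite{LR} for a class of fractal squares. Liang, Miao and Ruan \cite{LMR} then settled the problem for all Bedford--McMullen sets. Their proof rests on a long analysis of the sets all of whose components meet the boundary of the unit square.

Several other works are close to this topological question. Xiao \cite{Xiao} characterized the fractal squares with finitely many components; see also the survey \cite[Theorems~6 and~7]{LuoRao}. Huang and Rao \cite{HR} showed that a non-degenerate fractal cube with a one-point component has an approximation with a component in the open unit cube, and Zhang and Xu \cite{ZX} extended this to self-affine sponges. Using these results, Zhang and Huang \cite{ZH} decided which Sierpi\'nski sponges $E$ satisfy $h_E(\delta)\asymp\delta^{-\bdim E}$.

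Here we reprove the main theorem of \cite{LMR} in full, and assume none of the results above. The only topological theorem we use is that a left--right path and a bottom--top path in a rectangle must meet. The three topological lemmas of \cite[Section~4]{LMR} are replaced by Proposition~\ref{prop:main}, which concerns finite unions of rectangles only. Several ingredients come from \cite{LMR,Xiao,HR,ZH}; they are credited in Section~\ref{sec:compare}.

Section~2 fixes the notation and states the results. Section~3 derives the order of the gap sequence from the component separation condition. Section~4 establishes that condition and completes the proof. Section~5 contains further remarks.

\section{Definitions, notation and main results}

\subsection{Bedford--McMullen sets}
Let $n\geq m\geq2$ be integers, and let $\D\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ have $N\geq2$ elements. Put $T=\operatorname{diag}(n^{-1},m^{-1})$ and $\Psi_w(z)=T(z+w)$ for $w\in\D$. The \emph{Bedford--McMullen set} $E$ is the nonempty compact set with $E=\bigcup_{w\in\D}\Psi_w(E)$. Let $\pi_1,\pi_2$ be the coordinate projections, and let $M=\#\pi_2(\D)$. By \cite{Bed,McM},
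\begin{equation}\label{eq:dim}
  \bdim E=\frac{\log(N/M)}{\log n}+\frac{\log M}{\log m}.
\end{equation}
This formula is used only to name exponents.

\emph{Column $i$} is the set $\{j:(i,j)\in\D\}$. It is \emph{full} if it has $m$ elements, and \emph{partial} if it is neither full nor empty. Full and partial rows are defined in the same way. The set $E$ is \emph{normal} if there are both a partial column and a partial row, and \emph{simple} otherwise. Thus, as in \cite{LMR}, $E$ is simple exactly when $\D=\A\times\{0,\dots,m-1\}$ or $\D=\{0,\dots,n-1\}\times\A$ for some $\A$.

\subsection{The two conditions}
For $w=w_1\cdots w_k\in\D^k$ let $\Psi_w=\Psi_{w_1}\circ\cdots\circ\Psi_{w_k}$. Set
\[
  Q_0=[0,1]^2,\qquad Q_k=\bigcup_{w\in\D^k}\Psi_w(Q_0),\qquad \wQ_k=Q_k+\{-1,0,1\}^2 .
\]
We call the $N^k$ rectangles $\Psi_w(Q_0)$ the \emph{cells} of $Q_k$. They belong to the grid of mesh $n^{-k}\times m^{-k}$, and each of them meets $E$. Also $E\subset Q_{k+l}=\bigcup_{w\in\D^l}\Psi_w(Q_k)\subset Q_l$.

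\emph{Component} always means connected component, and $\C(A)$ is the family of components of $A$. A component of $Q_k$ is a union of cells, so it is compact and path connected. We shall use the following fact three times.
\begin{itemize}
\item[(F)] If $C$ is a component of a finite union $A$ of closed rectangles, and $B$ is a closed set disjoint from $C$, then $C$ is a component of $A\cup B$.
\end{itemize}
Indeed, both $C$ and $(A\setminus C)\cup B$ are closed, and they are disjoint.

Following \cite{LMR}, $E$ satisfies the \emph{component separation condition} (CSC) if, for some $k\geq1$, the sets $Q_k$ and $\wQ_k$ have a common component. It satisfies the \emph{exponential rate condition} (ERC) if $\#\C(Q_k)\asymp N^k$.

\subsection{Results and an example}
The following are Theorems~2.1 and~2.2 of \cite{LMR}. The second is the main theorem.

\begin{thm}\label{thm:1}
For a Bedford--McMullen set $E$, the CSC implies the ERC, and the ERC implies
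\begin{equation}\label{eq:main}
  g_k(E)\asymp
  \begin{cases}
    k^{-1/\bdim E}, & M<m,\\
    k^{-\log n/\log N}, & M=m.
  \end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{thm:2}
Suppose that the Bedford--McMullen set $E$ has infinitely many components.
\begin{enumerate}
\item For simple $E$, we have $g_k(E)\asymp k^{-1/(\bdim E-1)}$.
\item For normal $E$, both the CSC and \eqref{eq:main} hold.
\end{enumerate}
\end{thm}

\begin{exmp}
Take $n=5$, $m=3$ and the digit sets
\[
  \{0,2\}\times\{0,1,2\},\qquad \{0,2,4\}\times\{0,2\},\qquad \big(\{0,2\}\times\{0,1\}\big)\cup\{(0,2),(4,2)\}.
\]
In each case $N=6$, and $E$ has infinitely many components because $\pi_1(E)$ is a Cantor set. Only the first set is simple. We get $g_k(E)\asymp k^{-1/\gamma}$ with $\gamma=\log_52$, $\log_53+\log_32$ and $\log_56$, respectively.
\end{exmp}

\section{Gap sequences under the separation condition}

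We begin with the first assertion of Theorem~\ref{thm:1}, for which we follow \cite{LMR}.

\begin{lem}\label{lem:erc}
The CSC implies the ERC.
\end{lem}

\begin{proof}
Let $C$ be a common component of $Q_p$ and $\wQ_p$. Then $C$ misses $Q_p+z$ for every nonzero $z\in\Z^2$, since otherwise $C$ would contain a cell of $Q_p+z$, which does not lie in $Q_0$. For distinct $u,w\in\D^l$, the map $\Psi_w^{-1}\circ\Psi_u$ is a translation by such a $z$, so $\Psi_w(C)$ misses $\Psi_u(Q_p)$. By (F), the sets $\Psi_w(C)$, $w\in\D^l$, are distinct components of $Q_{p+l}$. Hence $N^l\leq\#\C(Q_{p+l})\leq N^{p+l}$.
\end{proof}

The next lemma is known \cite{DWX,MXX}.

\begin{lem}\label{lem:invert}
If $\gamma>0$ and $h_A(\delta)\asymp\delta^{-\gamma}$, then $g_k(A)\asymp k^{-1/\gamma}$.
\end{lem}

\begin{proof}
By \eqref{eq:gapdef}, the sequence $g_k=g_k(A)$ is infinite, tends to $0$, and satisfies $h_A(g_k)\leq k<h_A(g_k/2)$. So $k\asymp g_k^{-\gamma}$.
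\end{proof}

Since $h_A$ is non-increasing, the hypothesis of Lemma~\ref{lem:invert} holds as soon as there are constants $b>1$ and $c_1,\dots,c_4>0$ with
\begin{equation}\label{eq:scales}
  h_A(c_1b^{-k})\geq c_2b^{\gamma k},\qquad h_A(c_3b^{-k})\leq c_4b^{\gamma k},\qquad k\geq1 .
\end{equation}
We record three elementary properties of $h$, for nonempty compact sets.
\begin{enumerate}
\item[(i)] $h_{rA+z}(r\delta)=h_A(\delta)$ for $r>0$. Also $h_{A\cup B}(\delta)\leq h_A(\delta)+h_B(\delta)$, with equality if $\operatorname{dist}(A,B)>\delta$.
\item[(ii)] If $A\subset\R^2$, then $h_{\pi_2(A)}(\delta)\leq h_A(\delta)$. If $A$ lies in a vertical strip of width $r$, then $h_A(\delta+r)\leq h_{\pi_2(A)}(\delta)$. (Project a chain, or lift one.)
\item[(iii)] If $K\subset\R$, then $h_K(\delta)-1$ is the number of gaps of $K$ longer than $\delta$. If $K\subset[0,1]$ and $J\subset\Z$ is finite and nonempty, then every gap of $K+j$, $j\in J$, is a gap of $K+J$; in particular $h_{K+J}\geq h_K$.
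\end{enumerate}

\begin{lem}\label{lem:line}
Let $\A\subset\{0,\dots,b-1\}$ have $a$ elements, where $1\leq a<b$, and let $K$ be the nonempty compact set with $K=(K+\A)/b$. Then $h_K(\delta)\asymp\delta^{-\log a/\log b}$ on $(0,1]$.
\end{lem}

\begin{proof}
If $a=1$, then $K$ is a point. Let $a\geq2$. For each $k$ we have $K=b^{-k}(K+J)$, where $J$ consists of $a^k$ integers. As $K\subset[0,1]$, this gives $h_K(b^{-k})\leq a^k$. It also shows that $K$ has measure zero. Having more than one point, $K$ therefore has a gap, say of length $g$. By (iii), it has at least $a^k$ gaps of length $gb^{-k}$, so $h_K(gb^{-k}/2)\geq a^k$. Now apply \eqref{eq:scales}.
\end{proof}

At scale $n^{-k}$ the width of a cell of $Q_k$ is negligible, so only the projection $F=\pi_2(E)$ matters. Note that $F=(F+\pi_2(\D))/m$.

\begin{lem}\label{lem:project}
Let $k\geq1$ and $t_k=\frac12(m/n)^k$. Then
\[
  h_E(n^{-k}/2)\geq\#\C(Q_k)\,h_F(t_k),\qquad h_E(2n^{-k})\leq N^k\,h_F(t_k).
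\]
\end{lem}

\begin{proof}
Put $\delta=n^{-k}/2=m^{-k}t_k$. Each of the $N^k$ sets $\Psi_w(E)$, $w\in\D^k$, lies in a vertical strip of width $n^{-k}$ and projects onto $m^{-k}(F+j)$ for some integer $j$. So (i) and (ii) give the second inequality.

For $C\in\C(Q_k)$, the set $E\cap C$ is a nonempty union of sets $\Psi_w(E)$. Thus $\pi_2(E\cap C)=m^{-k}(F+J)$ for a nonempty finite $J\subset\Z$, and (i)--(iii) give
\[
  h_{E\cap C}(\delta)\geq h_{F+J}(t_k)\geq h_F(t_k).
\]
Disjoint cells are at distance at least $n^{-k}>\delta$, hence so are distinct components of $Q_k$. Summing over $C$ and using (i) gives the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:erc}, it remains to deduce \eqref{eq:main} from the ERC. Let $s=\log M/\log m$ if $M<m$, and $s=0$ if $M=m$. Then $h_F(t_k)\asymp(n/m)^{sk}$, by Lemma~\ref{lem:line} in the first case and because $F=[0,1]$ in the second. Lemma~\ref{lem:project} and the ERC now give \eqref{eq:scales} for $A=E$ and $b=n$, with $\gamma$ defined by $n^\gamma=N(n/m)^s$. This $\gamma$ equals $\bdim E$ when $M<m$, by \eqref{eq:dim}, and $\log N/\log n$ when $M=m$. Apply Lemma~\ref{lem:invert}.
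\end{proof}

\section{Construction of a separated component}

A component $C$ of $Q_k$ is \emph{horizontal} if $\pi_1(C)=[0,1]$, and \emph{vertical} if $\pi_2(C)=[0,1]$. We use the classical crossing lemma (see \cite{Mae}): \emph{in a closed rectangle, every path from the left side to the right side meets every path from the bottom to the top.}

\begin{lem}\label{lem:cross}
Let $C$ be a vertical component of $Q_k$.
\begin{enumerate}
\item Every horizontal component of $Q_k$ equals $C$.
\item If $C$ meets the left side of $Q_0$, then no other vertical component does. The same holds for the right side.
\end{enumerate}
\end{lem}

\begin{proof}
If $C'$ is a component with $\pi_1(C)\subset\pi_1(C')$, then the crossing lemma in the rectangle $\pi_1(C')\times[0,1]$ gives $C=C'$. This proves (1). It also proves (2), because two subintervals of $[0,1]$ that both contain $0$, or both contain $1$, are nested.
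\end{proof}

In the next proposition we do not assume $n\geq m$. The maps $(x,y)\mapsto(1-x,y)$, $(x,1-y)$ and $(y,x)$ carry the sets $Q_k$ and $\wQ_k$ to those of another digit set, and they preserve normality and the CSC. We may therefore reflect, or exchange the coordinates, at any stage.

\begin{prop}\label{prop:main}
If $E$ is normal and $\#\C(Q_k)>2N$ for some $k$, then $Q_{2k+1}$ and $\wQ_{2k+1}$ have a common component.
\end{prop}

\begin{proof}
We find a component that misses two adjacent sides of $Q_0$, then one that misses three sides, and finally a separated one.

\medskip
\textbf{Step 1.} \emph{Some component of $Q_k$ is neither vertical nor horizontal.}

Suppose not. By Lemma~\ref{lem:cross}(1), the components of $Q_k$ are all vertical or all horizontal; say they are all vertical. Then so are those of $Q_{k-1}$, since each contains a component of $Q_k$. By Lemma~\ref{lem:cross}(2), at most two components of $Q_{k-1}$ meet the left or right side of $Q_0$. Now $Q_k$ is the union of the connected sets $\Psi_w(C)$ with $w\in\D$ and $C\in\C(Q_{k-1})$, and at most $2N$ of these meet the lines $x\in n^{-1}\Z$. Since $\#\C(Q_k)>2N$, some component $V$ of $Q_k$ lies in one of the open strips
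\[
  S_i=\big(\tfrac in,\tfrac{i+1}n\big)\times\R .
\]
As $V$ is vertical and $V\subset Q_1$, column $i$ is full.

Choose $(i',j)\in\D$ in a partial column, and let $\tau$ be the horizontal translation taking $S_{i'}$ to $S_i$. We have $\tau\circ\Psi_{(i',l)}=\Psi_{(i,l)}$ whenever $(i',l)\in\D$, and hence
\begin{equation}\label{eq:shift}
  \tau(Q_k\cap S_{i'})\subset Q_k .
\end{equation}
Take $z\in V$ at height $(j+\frac12)/m$. Then $z\in\Psi_{(i,j)}(Q_{k-1})$, so $z'=\tau^{-1}(z)$ belongs to $Q_k\cap S_{i'}$. The component of $Q_k$ containing $z'$ is vertical, and column $i'$ is not full, so this component is not contained in $S_{i'}$. Follow a path in it from $z'$ until the path first reaches $\partial S_{i'}$. By \eqref{eq:shift}, and because $Q_k$ is closed, $\tau$ maps this path to a path in $Q_k$ from $z$ to $\partial S_i$. This contradicts $V\subset S_i$.

\medskip
\textbf{Step 2.} \emph{Up to symmetry, $Q_{2k}$ has a component $C'\subset(0,1)\times[0,1)$.}

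After reflections, Step~1 gives a component $C$ of $Q_k$ contained in $[0,1)^2$. Since $Q_k$ is disconnected, it has a component $U$ that does not contain the origin. Among the cells in $U$, choose a cell $\Psi_w(Q_0)$ whose lower left vertex $(a,b)$ has the smallest sum $a+b$.

The only other grid rectangles that meet $\Psi_w([0,1)^2)$ are the left, lower and lower left neighbours of this cell. None of them is a cell of $Q_k$, for it would lie in $U$ and have a smaller sum. By (F), $C'=\Psi_w(C)$ is a component of $Q_{2k}$. It lies in $[a,1)\times[b,1)$, and $(a,b)\neq(0,0)$ because $(a,b)\in U$. Exchanging the coordinates if necessary, we have $a>0$.

\medskip
\textbf{Step 3.} \emph{A copy of $C'$ is a component of $\wQ_{2k+1}$.}

A partial column is a nonempty proper subset of $\Z/m\Z$. So there is $v=(i,j)\in\D$ with $(i,\,(j-1)\bmod m)\notin\D$. This says that the grid rectangle directly below $\Psi_v(Q_0)$ is not one of the rectangles making up $\wQ_1$. But that rectangle and $\Psi_v(Q_0)$ are the only rectangles of the $n^{-1}\times m^{-1}$ grid that meet $\Psi_v\big((0,1)\times[0,1)\big)$. By (F), $\Psi_v(C')$ is a component of $\wQ_{2k+1}$. It lies in $Q_{2k+1}$, so it is a component of that set as well.
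\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(1) Here $E$ is $K\times[0,1]$ or $[0,1]\times K$, where $K=(K+\A)/b$ with $b=n$ or $b=m$, respectively. Since $E$ has infinitely many components, $a=\#\A$ satisfies $2\leq a<b$. Clearly $h_E=h_K$, and $\bdim E-1=\log a/\log b$ by \eqref{eq:dim}. Apply Lemmas~\ref{lem:line} and~\ref{lem:invert}.

(2) A compact set with infinitely many components splits into two disjoint nonempty compact sets, one of which again has infinitely many components. Repeating this, we split $E$ into $2N+1$ disjoint nonempty compact sets. So $h_E(\varepsilon)>2N$ for some $\varepsilon>0$. Choose $k$ so that the cells of $Q_k$ have diameter less than $\varepsilon/2$. As every cell meets $E$, points of $E$ in the same component of $Q_k$ are $\varepsilon$-equivalent. Therefore $\#\C(Q_k)\geq h_E(\varepsilon)>2N$. Proposition~\ref{prop:main} gives the CSC, and Theorem~\ref{thm:1} gives \eqref{eq:main}.
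\end{proof}

\section{Further remarks}

\subsection{Equivalent conditions}
For a normal set $E$, each of the following statements implies the next:
\[
  \#\C(E)=\infty;\qquad \#\C(Q_k)>2N\ \text{for some }k;\qquad\text{the CSC};\qquad\text{the ERC}.
\]
The last implies the first, because $\#\C(E)\geq\#\C(Q_k)$. So all four are equivalent. The equivalence of the first, third and fourth was noted in \cite[Section~6]{LMR}.

\subsection{Comparison with earlier arguments}\label{sec:compare}
The division into vertical and horizontal components, and the bound of two on the vertical components that meet the lateral sides, are taken from \cite{Xiao,LMR}. Those papers also exploit short columns, by counting the components of a shortest vertical stack of cells. Step~1 replaces that count by the translation of a single path.

Placing a corner component in an extremal cell is an idea of Xiao \cite[Proposition~3.3]{Xiao}, who used it to produce infinitely many components. Huang and Rao \cite{HR} move a one-point component off the boundary through faces of increasing dimension, and Steps~2 and~3 can be seen as a finite planar form of this. Two choices make these steps short. In Step~2 the extremal cell is taken in a component that avoids the origin. This frees a third side at once, and replaces the case analysis with curves in \cite[Lemma~4.1]{LMR}. In Step~3 the column is read cyclically. This gives separation in $\wQ_{2k+1}$ directly, so sets lying in a side of the square, treated apart in \cite[Lemma~4.3]{LMR}, need no separate argument. We never pass to components of $E$ by a limit, and do not need one-point components.

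Comparing $h_E$ with the counting function of a projection is the method of Zhang and Huang \cite{ZH}; the upper bound goes back to \cite{MXX}. In the plane, property (iii) makes the lower bound immediate. Lemma~\ref{lem:project} then covers $M<m$ and $M=m$ together, and Lemma~\ref{lem:line} serves both the normal and the simple case.

\end{document}
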